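# Cocycle extensions of rational Cherednik algebras of G(m,p,n) and the relations among twisted Dunkl elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazlov and Berenstein extended the rational Cherednik algebra $H_{0,c}(S_n)$ by Schur's cocycle and mapped the result to a twisted braided Heisenberg double. We decide, for every $G(m,p,n)$ with $n\ge3$ and every 2-cocycle, whether a nondegenerate extension of this kind exists. It always does if $n\ne4$. We also find defining relations for the resulting twisted Dunkl elements. This answers a question of Bazlov and Berenstein and proves the Kirillov–Maeno conjecture on flat connections in types $A$, $B$ and $D$.

## 1. Introduction

### 1.1. Setting

Let $G\subset GL(V)$ be a finite complex reflection group, with $\dim V=n$ and set of reflections $\mathcal S$. Let $c$ be a conjugation-invariant function on $\mathcal S$. The algebra $H_{0,c}=S(V)\otimes\mathbb CG\otimes S(V^*)$ has the commutation relation $[y,v]=\sum_s c_s\langle y-sy,v\rangle s$.

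Put $Y=\bigoplus_{s\in\mathcal S}Y_s$, where $Y_s=V/V^s$. Choose basis vectors $e_s\in Y_s$, with duals $e_s^*\in (V^s)^\perp$. The braided Heisenberg double is $\mathcal H_Y=\mathcal B\otimes\mathbb CG\otimes\mathcal B^+$. Here $\mathcal B$ and $\mathcal B^+$ are Nichols algebras generated by $Y$ and $Y^*$, and $[e_s^*,e_{s'}]=\delta_{ss'}s$. By [BB09] there is a homomorphism
$$f:H_{0,c}\to\mathcal H_Y,\qquad f(v)=(v+V^s)_s,\quad f(g)=g,\quad f(y)=(c_s(y-sy))_s .$$

By [BB12, §8], $\mathcal H_Y$ is $G$-graded, with $\deg g=g$, $\deg e_s=s$ and $\deg e_s^*=1$. A normalised cocycle $\nu\in Z^2(G,\mathbb C^\times)$ therefore gives a twist
$$\mathcal H^\nu=\mathcal B^\nu\otimes\mathbb C_\nu G\otimes\mathcal B^+,$$
in which the product of elements of degrees $g,h$ is multiplied by $\nu(g,h)$.

Let $\Gamma$ be a finite abelian group and let $\mu\in Z^2(G,\Gamma)$ define the central extension $\widetilde G_\mu$. Every $\mathbb C\Gamma$-algebra is the product of its *fibres* over the characters $\rho$ of $\Gamma$. The cocycle extension of $\mathcal H_Y$ is $\prod_\rho\mathcal H^{\rho\circ\mu}$.

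Following [BB12, §9], an *extension of $H_{0,c}$ by $\mu$* consists of:

- a braided double $U^-\otimes_{\mathbb C\Gamma}\mathbb C\widetilde G_\mu\otimes_{\mathbb C\Gamma}U^+$, with $U^\pm$ free over $\mathbb C\Gamma$ in each degree;
- a morphism of doubles $\widetilde f$ from it to $\prod_\rho\mathcal H^{\rho\circ\mu}$, whose fibre at $\rho=1$ is $f$.

This definition can be met trivially, by letting the commutator and $\widetilde f$ vanish on the generators of $U^\pm$ in all other fibres. To exclude this, let $Y_0$ be the sum of the $Y_s$ over non-diagonal reflections if $G=G(m,p,n)$, and let $Y_0=Y$ otherwise. Call an extension **nondegenerate** if, in every fibre, $\widetilde f$ induces a map of rank at least $n-1$ from the degree one part of $U^-$ to $Y_0$.

### 1.2. Previous results

The main theorem of [BB12, §10] constructs a nondegenerate extension for $G=S_n$ and Schur's cocycle. The underlying algebra is due to Wang [W] and Khongsap–Wang [KW], who treat the spin covers of the Weyl groups of types $A$, $B$, $D$. Bazlov and Berenstein leave open:

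- the case of $G(m,p,n)$;
- existence for other cocycles, and uniqueness;
- the relations among the elements $\widetilde\theta_i=\widetilde f(\widetilde x_i)$, even for $S_n$.

In the nontrivial fibre the $\widetilde\theta_i$ are Majid's flat connections [Ma]. Kirillov and Maeno found relations among these in types $A$ and $D$, and conjectured that they are complete. They also conjectured a presentation in type $B$ [KM05, Conjecture 5.1].

Without a cocycle, the Dunkl elements generate the coinvariant algebra [Ba, KM07, BB09]. The later twists in [BBJM, BJ] use a group action instead of a grading, and their middle factor is an ordinary group algebra. Chmutova's twisted algebras [Ch] involve only $\nu$-regular reflections. I know of no earlier solution of the problems above.

### 1.3. New results

Write $C_k$ for the group of $k$-th roots of unity and $\varepsilon_k(\cdot)$ for the elementary symmetric polynomials. Given $a=\pm1$ and $M\ge1$, let $L$ be the order of the group generated by $a$ and $C_M$. Let $d$ divide $L$. In
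$$P=P_n=\mathbb C\langle x_1,\dots,x_n\rangle/(x_ix_j-ax_jx_i:\ i\ne j)$$
put
$$\varepsilon_k=\varepsilon_k(x_1^L,\dots,x_n^L),\qquad \pi=x_1\cdots x_n,\qquad \omega=\sum_i(-1)^{i-1}x_1^M\cdots\widehat{x_i^M}\cdots x_n^M .$$
The *odd case* is the case where $a=-1$, $M$ is odd and $d=1$. Define
$$J_n=\begin{cases}(\varepsilon_1,\dots,\varepsilon_{n-2},\pi,\omega)&\text{in the odd case},\\ (\varepsilon_1,\dots,\varepsilon_{n-1},\pi^d)&\text{otherwise.}\end{cases}$$

Let $s_0=(12)$ and $\zeta=e^{2\pi i/m}$. Let $t_{ij}$ be the diagonal matrix with $\zeta,\zeta^{-1}$ in positions $i,j$ and $1$ elsewhere.

**Theorem A.** *Let $G=G(m,p,n)$ with $n\ge3$, and let $c,\Gamma,\mu$ be arbitrary.*

1. *A nondegenerate extension of $H_{0,c}$ by $\mu$ exists unless $n=4$, $m>2$ and $\mu(t_{34},s_0)\ne\mu(s_0,t_{34})$. In that case, which forces $p$ to be even, none exists.*
2. *When one exists, it can be chosen with fibres $P\otimes\mathbb C_\nu G\otimes S(V^*)$, and with the kernel of $\widetilde f$ on $P$ equal to $J_n$. The parameters $a,M,d$ are computed from $\nu=\rho\circ\mu$ in §3.*
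3. *The algebra $\widetilde f(P)$ has Hilbert series $\prod_i(1-t^{d_i})/(1-t)$, where the $d_i$ are the degrees of the $n$ listed generators of $J_n$.*

The existence assertion for $m=1$ and Schur's cocycle is the main theorem of [BB12].

**Corollary B** (the question in [BB12, §10]). *Over $\mathbb C[z]/(z^2-1)$, the algebra generated by $\widetilde\theta_1,\dots,\widetilde\theta_n$ has the defining relations*
$$\widetilde\theta_i\widetilde\theta_j=z\widetilde\theta_j\widetilde\theta_i\ \ (i\ne j),\qquad \widetilde\theta_1\cdots\widetilde\theta_n=0,\qquad\sum_iz^{i-1}\widetilde\theta_1\cdots\widehat{\widetilde\theta_i}\cdots\widetilde\theta_n=0,$$
$$(1+z)\,\varepsilon_k(\widetilde\theta_1,\dots,\widetilde\theta_n)=(1-z)\,\varepsilon_k(\widetilde\theta_1^2,\dots,\widetilde\theta_n^2)=0\qquad(1\le k\le n-2).$$
*In particular, Majid's algebra of flat connections has dimension $2^{n-2}n!$.*

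**Corollary C.** *Both parts of [KM05, Conjecture 5.1], recalled in §5, are true.*

**Proposition D.**

1. *For the Weyl groups $E_6,E_7,E_8$ there is no nondegenerate extension if some $\rho\circ\mu$ has nontrivial cohomology class.*
2. *For $S_n$, $n\ge4$, and Schur's cocycle, there are infinitely many inequivalent nondegenerate extensions.*

## 2. Divided differences on skew polynomials

Let $Q\subset C_L\setminus\{1\}$ be a possibly empty set generating a group of order $d$. If $a=-1$, assume that every element of $Q$ has even order.

A $\sigma$-derivation satisfies $\partial(FF')=\partial(F)F'+\sigma(F)\partial(F')$. Its kernel is a subalgebra, over which it is right linear. On the free algebra define the following automorphisms $\sigma$ and $\sigma$-derivations $\partial$.

- For $i\ne j$ and $\eta\in C_L$, and all $k\ne i,j$:
$$\sigma_{ij}^\eta:(x_i,x_j,x_k)\mapsto(a\eta x_j,\ a\eta^{-1}x_i,\ ax_k),\qquad \partial_{ij}^\eta:(x_i,x_j,x_k)\mapsto(1,\ -a\eta^{-1},\ 0).$$
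- For $q\in Q$, and all $k\ne i$:
$$\sigma_i^q:(x_i,x_k)\mapsto(qx_i,\ ax_k),\qquad\partial_i^q:(x_i,x_k)\mapsto(1,0).$$

For $a=-1$ and $\eta=1$ these are the odd divided differences of [EKL].

The operator $\partial_{ij}^\eta$ kills $x_ix_j$ and $x_jx_i$. If $\partial x_l=0$ and $\sigma x_l=ax_l$, then $\partial(x_kx_l-ax_lx_k)=0$. So all these derivations **kill the defining relations of $P$ in the free algebra**, and they descend to $P$. The Leibniz rule gives
$$\partial_{ij}^\eta(x_i^r)=\sum_{k=0}^{r-1}(a\eta x_j)^kx_i^{r-1-k},\qquad \partial_{ij}^\eta=-a\eta^{-1}\partial_{ji}^{1/\eta},\qquad\partial_i^q(x_i^r)=\frac{1-q^r}{1-q}x_i^{r-1}.\tag{1}$$

Let $\mathcal D_n$ consist of the $\partial_{ij}^\eta$ with $\eta\in C_M$ and the $\partial_i^q$ with $q\in Q$. Let $I_n$ be the largest $\mathcal D_n$-stable graded subspace of $P_n$ with zero constant part. Thus a homogeneous $F$ lies in $I_n$ exactly when every word of length $\deg F$ in $\mathcal D_n$ kills it.

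The space $PI_n$ is also stable, so $I_n$ is a left ideal. We also have:

**(S)** Setting one variable $x_k$ to zero maps $I_n$ into $I_{n-1}$, formed in the remaining variables.

To see this, write $F=\sum_r F_rx_k^r$ with $F_r$ free of $x_k$. Operators not involving the index $k$ act on the coefficients $F_r$ separately.

**Theorem 2.1.** *For $n\ge2$ we have $I_n=J_n$, and $P/J_n$ has the Hilbert series in Theorem A(3).*

As in the untwisted case [Ba, KM07], we reduce to the nonvanishing of one element of top degree. Write $X_i=x_i^M$.

**Step 1. The generators of $J_n$ form a regular normal sequence.** This means that each is normal and a non-zero-divisor modulo its predecessors.

The algebra $P$ is free over the central subalgebra $\mathbb C[x_1^L,\dots,x_n^L]$, hence over $\mathbb C[\varepsilon_1,\dots,\varepsilon_n]$. So the $\varepsilon_k$ form a regular sequence in any order. The element $\pi$ is normal and $\pi^L=\pm\varepsilon_n$. This settles all cases but the odd one.

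In the odd case put $B=P/(\varepsilon_1,\dots,\varepsilon_{n-2})$. Then $\pi$ is regular on $B$ and on $B/\varepsilon_{n-1}B$. If $\varepsilon_{n-1}b=\pi b'$, then $b'=\varepsilon_{n-1}b''$, and so $b=\pi b''$. Hence $\varepsilon_{n-1}$ is regular on $B/\pi B$. Modulo $\pi$ we have
$$x_k\omega\equiv(-1)^n\omega x_k,\qquad \omega^2\equiv\pm\varepsilon_{n-1},$$
because monomials containing every variable vanish. So $\omega$ is normal and regular in $B/\pi B$.

The Hilbert series follows. Rees's lemma [Le, §3] states that
$$\operatorname{Ext}^i_{A/(b)}(\mathbb C,A/(b))\cong\operatorname{Ext}_A^{i+1}(\mathbb C,A)$$
for a regular normal homogeneous element $b$ of positive degree in a connected graded algebra $A$. Apply it to the sequence $x_1,\dots,x_n$ and to our sequence. This gives
$$\operatorname{Hom}_{P/J_n}(\mathbb C,P/J_n)\cong\operatorname{Ext}_P^n(\mathbb C,P)\cong\mathbb C.$$
So the socle of $P/J_n$ is its top-degree component, and every nonzero left ideal contains it.

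**Step 2. $J_n\subset I_n$.** Let $\eta\in C_L$. Besides $x_ix_j$, the operator $\partial_{ij}^\eta$ kills $x_i+\eta x_j$ if $a=1$, and $x_i^2+\eta^2x_j^2$ if $a=-1$. In both cases it therefore kills $x_i^L+x_j^L$ and $x_i^Lx_j^L$. Hence it kills $\pi$ and every $\varepsilon_k$. The operator $\partial_i^q$ kills $x_i^d$, hence $\pi^d$ and every $\varepsilon_k$.

In the odd case, for $\eta\in C_M$,
$$\partial_{ij}^\eta(X_i-X_j)\in Px_ix_j.\tag{2}$$
This is clear for $M=1$. For $M>1$, by (1), both $\partial_{ij}^\eta X_i$ and $\partial_{ij}^\eta X_j$ are congruent to $x_i^{M-1}+\eta^{-1}x_j^{M-1}$.

The terms of $\omega$ containing both $X_i$ and $X_j$ are killed by $\partial_{ij}^\eta$. The other two add up to $\pm(X_i-X_j)\prod_{k\ne i,j}X_k$. So $\partial_{ij}^\eta\omega\in P\pi$.

By normality, the listed elements generate $J_n$ as a left ideal. Thus $J_n$ is $\mathcal D_n$-stable.

**Step 3. Reduction to powers of one variable.** In the odd case put $r_1=0$ and $r_k=(2k-3)M$ for $k\ge2$. Otherwise put $r_k=(k-1)L+d-1$. By Step 1 the top degree of $P/J_n$ is $r_1+\dots+r_n$. Consider the assertion
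$$x_k^{r_k}\notin I_k.\tag{$*_k$}$$

If $(*_k)$ holds for all $k\le n$, then $g_n=x_1^{r_1}\cdots x_n^{r_n}\notin I_n$. Indeed, by induction some word in $\mathcal D_{n-1}$ sends $g_{n-1}$ to a nonzero scalar. The same word sends $g_n$ to a nonzero multiple of $x_n^{r_n}$.

The left ideal $I_n/J_n$ then does not contain the socle, so it is zero. It remains to prove $(*_n)$ for all $n$.

**Step 4. All cases except the odd one.** We first show that $I_n$ is stable under $\partial_{ij}^\eta$ for every $\eta\in C_L$.

If $L\ne M$, then $a=-1$, $M$ is odd, and there is some $q\in Q$, of even order. By (1), the operator $1-(1-q)x_j\partial_j^q$ is the substitution $x_j\mapsto qx_j$. It preserves $I_n$, hence so does the substitution $x_j\mapsto-x_j$. The latter conjugates $\partial_{ij}^\eta$ to $\partial_{ij}^{-\eta}$, which proves the claim.

Suppose $x_n^{r_n}\in I_n$. For each $1\le r<d$ some $q\in Q$ has $q^r\ne1$. Applying suitable operators $\partial_n^q$ therefore gives $x_n^{(n-1)L}\in I_n$.

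For $n\ge2$ put $\nabla=L^{-1}\sum_{\eta\in C_L}\partial_{n,n-1}^\eta$, $Z=x_n^L$ and $Z'=x_{n-1}^L$. By (1), $\nabla x_n^r=x_n^{r-1}$ for $1\le r\le L$, so $\nabla^LZ=1$.

Let $h_k$ be the complete symmetric polynomials in $Z,Z'$, with $h_{-1}=0$. Then $Z^k=Zh_{k-1}-ZZ'h_{k-2}$. By Step 2, $\nabla$ is right linear over symmetric polynomials in $Z,Z'$. Hence
$$\nabla^LZ^{n-1}=h_{n-2}\in I_n.$$
By (S), $x_{n-1}^{(n-2)L}\in I_{n-1}$. Iterating gives $1\in I_1$, a contradiction.

**Step 5. The odd case with $M=1$.** Omit the superscript $\eta=1$. The assertions $(*_1)$ and $(*_2)$ are clear. Let $n\ge3$. By induction and Step 3, $I_{n-1}=J_{n-1}$.

Suppose $x_n^{2n-3}\in I_n$. Then $I_n$ contains
$$F=\partial_{n,n-1}\cdots\partial_{n,2}\,\partial_{n,1}(x_n^{2n-3})=\sum_{k_1+\dots+k_n=n-2}\ \prod_{j=1}^n\big((-1)^{n-j}x_j\big)^{k_j},$$
with the factors in increasing order of $j$. The formula follows from (1): for $j<n$, the operator $\partial_{n,j}$ introduces powers of $-x_j$, and each later operator changes the sign of $x_j$.

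Set $x_2=0$. By (S) we get an element of $J_{n-1}$ in the variables $x_1,x_3,\dots,x_n$. Now pass to the exterior algebra by killing all squares. The image of $J_{n-1}$ in degree $n-2$ is spanned by the element $\omega$ in these $n-1$ variables.

In that element, the monomials omitting $x_1$ and omitting $x_3$ have opposite coefficients. In the image of $F$ they have equal nonzero coefficients, since $(-1)^{n-1}=(-1)^{n-3}$. This is a contradiction.

**Step 6. The odd case with $M>1$.** The $X_i$ anticommute and generate a copy $P'$ of $P$. Let $\partial'_{ij}$ be the operators of Step 5 on $P'$. Fix $i\neq j$ and put $\nabla=M^{-1}\sum_{\eta\in C_M}\partial_{ij}^\eta$. We claim that $\nabla^M|_{P'}=\partial'_{ij}$.

Both maps are right linear over the subalgebra generated by the normal elements $X_i^2+X_j^2$, $X_iX_j$ and $X_k$ ($k\ne i,j$). The quotient of $P'$ by these elements is spanned by $1,X_i,X_j,X_i^2$. By the graded Nakayama lemma it suffices to compare the maps on these four elements. Both kill $1$.

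The ideal $Px_ix_j$ is $\nabla$-stable. Modulo it, (1) gives
$$\nabla x_i^r\equiv x_i^{r-1}\quad(1\le r\le2M,\ r\ne M+1),\qquad\nabla x_i^{M+1}\equiv X_i-X_j.$$
So $\nabla^MX_i=1$, and (2) gives $\nabla^MX_j=1$. Also $\nabla^MX_i^2\equiv X_i-X_j$.

The operator $\nabla$ is the average of the conjugates of $\partial_{ij}^1$ by the substitutions $x_j\mapsto\eta x_j$. It therefore preserves the $x_j$-degree modulo $M$. Hence $\nabla^MX_i^2$ is a combination of $X_i$ and $X_j$, and it equals $X_i-X_j=\partial'_{ij}X_i^2$. This proves the claim.

Thus $I_n\cap P'$ is stable under all $\partial'_{ij}$. By Step 5 it does not contain $X_n^{2n-3}=x_n^{r_n}$. ∎

## 3. Twisted Dunkl elements

Let $G=G(m,p,n)$, $n\ge3$, act by $gv_i=\xi_i(g)v_{\bar g(i)}$. Here $\bar g\in S_n$, $\xi_i(g)\in C_m$, and $\delta(g):=\prod_i\xi_i(g)\in C_{m/p}$.

Fix $\nu$, and write $u_g$ for $g$ regarded as an element of $\mathcal H^\nu$. For commuting $g,h$ put
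$$\kappa(g,h)=u_gu_hu_g^{-1}u_h^{-1}=\nu(g,h)/\nu(h,g).$$
This function is multiplicative in each argument on centralisers and invariant under simultaneous conjugation. It satisfies $\kappa(g,g)=1$ and $\kappa(h,g)=\kappa(g,h)^{-1}$.

Conjugation by the $u_g$ gives a new $G$-module structure $Y^\nu$ on $Y$. An element $g$ commuting with $s$ acts on $Y_s^\nu$ by $\kappa(g,s)$ times its original action. The action on $Y^*$ is unchanged, and $[e_s^*,e_{s'}]=\delta_{ss'}u_s$.

Let $G_1$ be the stabiliser of the line $\mathbb Cv_1$. It acts transitively on the non-diagonal reflections moving $v_1$. The stabiliser of $s_0$ is
$$K=\{g:\ \bar g(1)=1,\ \bar g(2)=2,\ \xi_1(g)=\xi_2(g)\}.$$

In this section we assume:
$$\text{if }n=4,\text{ then }\kappa(t_{34},s_0)=1.\tag{3}$$

**Lemma 3.1.** *There are characters $\phi$ of $C_m$ and $\chi$ of $G$ such that $K$ acts on $Y^\nu_{s_0}$ by the restriction of the character $\psi=\chi\cdot(\phi\circ\xi_1)$ of $G_1$. Moreover, $\chi$ takes a single value $a=\pm1$ on the non-diagonal reflections.*

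*Proof.* The group $K$ acts by $\xi_1\cdot\kappa(-,s_0)$. Consider the homomorphism
$$(\xi_1,\delta,\operatorname{sgn}\bar g):K\to C_m\times C_{m/p}\times\{\pm1\}.$$
Its kernel consists of the elements of $G(m,m,n-2)$ with even underlying permutation. For $n=3$ it is trivial, and for $n=4$ it is $\langle t_{34}\rangle$. For $n\ge5$ it is the commutator subgroup of $G(m,m,n-2)$, since that group is generated by conjugate involutions.

In each case our character is trivial on the kernel. It therefore comes from a character of the image, which extends to the whole target. The first factor gives $\phi$, and the other two give $\chi$. A non-diagonal reflection has $\delta=1$ and sign $-1$, which proves the last assertion. ∎

For $\nu=1$ choose $\chi=1$ and $\phi=\mathrm{id}$. Define $M=|\phi(C_m)|$. The module $V^\nu=\operatorname{Ind}_{G_1}^G\psi$ has a basis $x_1,\dots,x_n$ with
$$gx_i=\chi(g)\,\phi(\xi_i(g))\,x_{\bar g(i)}.$$

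For $1\ne q\in C_{m/p}$, the reflection $r_q=\operatorname{diag}(q,1,\dots,1)$ is central in $G_1$. Call $q$ *admissible* if $G_1$ acts on $Y^\nu_{r_q}$ by $\psi$. Let $Q$ be the set of inverses of admissible elements, and let $d$ be the order of the group it generates.

For $s=s_0$ and $s=r_q$, take $e_s$ to be the class of $v_1$. Using the twisted action, put
$$\theta_1=\sum_{g\in G_1/K}\psi(g)^{-1}\,g\cdot e_{s_0}+\sum_{q\text{ admissible}}e_{r_q}.$$
By Lemma 3.1 this is a well-defined $\psi$-eigenvector of $G_1$. So $x_1\mapsto\theta_1$ extends to a $G$-map
$$\theta:V^\nu\to Y^\nu,\qquad\theta(x)=\sum_s\lambda_s(x)e_s.$$
For $\nu=1$ this map is $f|_V$. Let $\partial_s$ be the $s^{-1}$-derivation of the tensor algebra $T(V^\nu)$ extending $\lambda_s$.

**Lemma 3.2.** *The data $(a,M,Q)$ satisfy the assumptions of §2. Up to nonzero scalars, the nonzero $\partial_s$ are exactly the members of $\mathcal D_n$.*

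*Proof.* Let $s$ be non-diagonal, with $sv_i=\xi v_j$, and put $\eta=\phi(\xi)$. Then $s=s^{-1}$ acts on $V^\nu$ as $\sigma_{ij}^\eta$. By construction, $\lambda_s(x_k)\ne0$ exactly when $k\in\{i,j\}$.

Since $\kappa(s,s)=1$, the reflection $s$ acts on $Y_s^\nu$ by $-1$. Hence $a\eta\lambda_s(x_j)=-\lambda_s(x_i)$, and $\partial_s=\lambda_s(x_i)\partial_{ij}^\eta$. Every $\eta\in C_M$ occurs.

If $s$ is conjugate to $r_q$ with $q$ not admissible, then $\partial_s=0$. Now let $q$ be admissible. Evaluating the admissibility condition at $r_q$ and at $(23)$ gives
$$\psi(r_q)=q,\qquad\kappa((23),r_q)=a.$$
The element $r'=\operatorname{diag}(1,1,q,1,\dots,1)$ lies in $K$. Conjugating by $(13)$, we find
$$\chi(r_q)=\chi(r')=\kappa(r',s_0)=\kappa(r_q,(23))=a.$$

So $r_q$ multiplies $x_1$ by $q$ and every other $x_k$ by $a$. Thus $\partial_{r_q}=\partial_1^{1/q}$, and conjugation handles the other positions. Finally, $q=\psi(r_q)=a\phi(q)\in C_L$. If $a=-1$, then $\chi(r_q)=-1$ forces $q$ to have even order. ∎

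**Example.** Let $n\ge4$, and inflate the nontrivial class of $S_n$ to $G$. Then $\kappa(g,s_0)=\operatorname{sgn}\bar g$ on $K$, so $(a,M,d)=(-1,m,1)$. The odd case occurs exactly when $m$ is odd.

## 4. Proof of Theorem A

We use two facts from [BB09]; see also [BB12, §§7–8].

**(T)** Let $V^\pm$ be modules over a finite group, and let $\beta$ be an equivariant pairing $V^+\otimes V^-\to$ (group algebra). Form the free double, with $[y,x]=\beta(y,x)$. Let $R^\pm\subset V^\pm\otimes V^\pm$ be submodules with $[V^+,R^-]=[R^+,V^-]=0$. Then the quotient by $R^\pm$ has triangular decomposition, with outer factors $T(V^\pm)/(R^\pm)$.

This also holds over $\mathbb C_\nu G$ for $\nu=\rho\circ\mu$. Apply it to $\widetilde G_\mu$, with $\Gamma$ acting trivially on $V^\pm$, and multiply by the central idempotent of $\rho$.

**(N)** A homogeneous element of $\mathcal B$ of positive degree that commutes with all $e_s^*$ is zero.

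This holds in the Heisenberg double of any finite-dimensional Yetter–Drinfeld module. It remains true in $\mathcal H^\nu$, because $e_s^*$ has trivial $G$-degree and so these commutators do not change.

**Construction of a fibre.** Assume (3). Write $f(y)=\sum_sb_s(y)e_s^*$ and define
$$\beta(y,x)=[f(y),\theta(x)]=\sum_sb_s(y)\lambda_s(x)u_s\qquad(y\in V^*,\ x\in V^\nu).$$
This pairing is equivariant, since $f$ and $\theta$ are. In the free double the Leibniz rule gives
$$[y,F]=\sum_sb_s(y)\,u_s\,\partial_s(F)\qquad(F\in T(V^\nu)).\tag{4}$$
By Lemma 3.2 and §2, the elements $x_ix_j-ax_jx_i$ commute with $V^*$.

On the other side, $[y,u_s]=(y-sy)u_s$, so
$$[[y,y'],x]=\sum_s\lambda_s(x)\big(b_s(y')(y-sy)-b_s(y)(y'-sy')\big)u_s.$$
This vanishes, because $1-s$ has rank one and $b_s$ factors through it. By (T) we obtain a double $P\otimes\mathbb C_\nu G\otimes S(V^*)$.

**The morphism and its kernel.** Extend $\theta$ to an algebra map $T(V^\nu)\to\mathcal B^\nu$. As in (4),
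$$[e_s^*,\theta(F)]=u_s\,\theta(\partial_sF).\tag{5}$$
By (N), $\theta$ kills the relations of $P$. The elements $f(y)$ still commute, since the twist does not change $\mathcal B^+$. Hence $x\mapsto\theta(x)$, $u_g\mapsto u_g$, $y\mapsto f(y)$ defines a morphism of doubles.

By (5) and (N), a homogeneous $F\in P$ of positive degree lies in $\ker\theta$ if and only if every $\partial_sF$ does. By induction on degree, $\ker\theta=I_n$. This equals $J_n$ by Theorem 2.1.

The forms $\lambda_s$ for $s=(i,i+1)$ are linearly independent. So the map $V^\nu\to Y_0^\nu$ has rank at least $n-1$.

**Assembling the fibres.** Take the product of these doubles over all characters $\rho$ of $\Gamma$. The outer factors have the same Hilbert series in every fibre, so they are free over $\mathbb C\Gamma$ in each degree. The middle factor is $\mathbb C\widetilde G_\mu$, and the fibre at $\rho=1$ is $(H_{0,c},f)$. This proves the theorem whenever (3) holds in every fibre.

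**The case $n=4$.** If $p$ is odd, $K$ contains an element $\operatorname{diag}(\xi,\xi,\zeta,1)$. Its commutator with $(34)\in K$ is $t_{34}$, so (3) holds.

For $m\le2$ this leaves $G=W(D_4)$. Since $s_0^2=1$, the values of $\kappa(-,s_0)$ are $\pm1$. Three other reflections commute with $s_0$, and two of them have the same value. By triality, the centraliser of $s_0$ in the normaliser of $G$ in $GL(V)$ permutes these three arbitrarily. After a change of coordinates in the given fibre, the two are $(34)$ and $(34)t_{34}$. Then (3) holds.

Finally, let $m>2$, and suppose $\kappa(t_{34},s_0)=-1$ in some fibre. We show that $Y_0^\nu$ has no nonzero submodule $N$ of dimension at most $4$. This rules out a nondegenerate extension.

Let $T$ be the group generated by the $t_{ij}$. The non-diagonal reflections are conjugate, so some $T$-eigenvector in $N$ has nonzero coefficient at $e_{s_0}$. Its character $w$ agrees with $\xi_1\kappa(-,s_0)$ on $T\cap K$. Thus
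$$w(t_{34})=-1,\qquad w(t_{13}t_{23})=\pm\zeta.$$
The stabiliser of $w$ in $S_4$ has index at most $4$, so there are two possibilities.

- It contains the normal Klein four-group. Each $t_{ij}$ is inverted by an element of that group, so $w(t_{ij})=\pm1$.
- It is the stabiliser of an index $l$. Then $w(t_{il})$ is independent of $i\ne l$, and $w(t_{ij})=1$ for $i,j\ne l$. Since $w(t_{34})=-1$, again all $w(t_{ij})=\pm1$.

In both cases $\zeta^2=1$, a contradiction. ∎

## 5. Flat connections

For a Weyl group $W$, the Woronowicz exterior algebra $\Lambda_w$ is the Nichols algebra of $\bigoplus_s\mathbb Ce_s$, with action $g\cdot e_s=\det(g)e_{gsg^{-1}}$. Let $\Lambda_{\rm quad}$ be its quadratic cover. Write $e_{ij},\bar e_{ij},e_i$ for the generators attached to the roots $v_i-v_j$, $v_i+v_j$, $v_i$. Write $\{\,,\}$ for the anticommutator.

In type $B$, $\Lambda_{\rm quar}$ is the quotient of $\Lambda_{\rm quad}$ by the relations
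$$\{e_i,\ e_{ij}e_ie_{ij}\}=0,\qquad\{e_i,\ e_{ij}e_i\bar e_{ij}+\bar e_{ij}e_ie_{ij}\}=0,\tag{6}$$
which hold in $\Lambda_w$ [KM05, Remark 2.3]. Put $E_{ij}=e_{ij}+\bar e_{ij}$. Up to sign, the flat connections are the pairwise anticommuting elements
$$\theta_i^A=\sum_{j\ne i}e_{ij},\qquad\theta_i^D=\sum_{j\ne i}E_{ij},\qquad\theta_i^B=\sum_{j\ne i}E_{ij}+2e_i.$$

In our notation, [KM05, Conjecture 5.1] says that their ideal of relations in $P$ is:

1. $J_n$ for $(a,M,d)=(-1,1,1)$, in $\Lambda_{\rm quad}$ of types $A_{n-1}$ and $D_n$;
2. $J_n$ for $(a,M,d)=(-1,1,2)$, in $\Lambda_{\rm quar}$ of type $B_n$.

Their list in part 1 also includes $\varepsilon_{n-1}$ and $\varepsilon_n$, which lie in $J_n$ by Step 1.

**The relations in $\Lambda_w$.** The reflections in $v_i\pm v_j$ act on the $\theta_k$ as $\sigma_{ij}^1$, and give the derivation $\partial_{ij}^1$. The reflection in $v_i$ acts as $\sigma_i^q$ and gives $2\partial_i^q$, with $q=-1$. By (5), (N) and Theorem 2.1, the kernel of $P\to\Lambda_w$ is exactly the stated $J_n$ in each type.

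**Proof of Corollary B.** At $z=-1$ the elements $\widetilde\theta_i$ are $-\theta_i^A\in\Lambda_w$. At $z=1$ they are the untwisted Dunkl elements, with $(a,M,d)=(1,1,1)$. In each of the two fibres, the displayed relations present $P/J_n$. ∎

**Proof of Corollary C.** Both $\Lambda_{\rm quad}$ and $\Lambda_{\rm quar}$ map onto $\Lambda_w$. So there are no relations beyond $J_n$, and it remains to see that those of $J_n$ hold. In types $A$ and $D$ this is [KM05, Theorem 5.1 and Corollary 5.2].

For type $B$ we use the following result of [KM04], part of their theorem that the Dunkl elements of the bracket algebra generate the coinvariant algebra. Suppose that elements $[\gamma]$, indexed by the roots of $B_n$, satisfy:

- $[-\gamma]=-[\gamma]$ and $[\gamma]^2=0$, and elements indexed by orthogonal roots commute;
- $\sum_{k=0}^{h-1}[\gamma_k][\gamma_{k+1}]=0$ whenever $\gamma_0,\gamma_1,\dots$ are the roots, in cyclic order, of a subsystem $A_2$ ($h=3$) or $B_2$ ($h=4$);
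- $\{[\gamma_1],\ [\gamma_0][\gamma_1][\gamma_2]+[\gamma_2][\gamma_1][\gamma_0]\}=0$ in each such $B_2$.

Then the elements $\vartheta_i=\sum_{j\ne i}([v_i-v_j]+[v_i+v_j])+2[v_i]$ satisfy $\varepsilon_k(\vartheta_1^2,\dots,\vartheta_n^2)=0$ for $1\le k\le n$.

We realise these relations using a Clifford algebra, a device also used in [KW]. By [KM05, Proposition 5.1], the $E_{ij}$ square to zero, anticommute for disjoint pairs, and satisfy $E_{ij}E_{jk}+E_{jk}E_{ki}+E_{ki}E_{ij}=0$. The $e_k$ square to zero and anticommute with each other, and $e_k$ anticommutes with $E_{ij}$ for $k\ne i,j$.

Fix $i\ne j$. Abbreviate $e_{ij},\bar e_{ij},E_{ij}$ to $e,\bar e,E$, and put $F_i=\{E,e_i\}$ and $F_j=\{E,e_j\}$. One of the quadratic relations is
$$R:=ee_j+e_ie+e_j\bar e+\bar ee_i=0.$$
Adding the relation with $i,j$ exchanged gives $F_i+F_j=0$. The identity $R\bar e-eR=0$ reads
$$\bar ee_i\bar e-ee_ie=[e\bar e,e_i].$$
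The right side anticommutes with $e_i$. Together with (6), this gives $F_i^2=\{e_i,Ee_iE\}=0$.

Form the super tensor product of $\Lambda_{\rm quar}$ with the Clifford algebra on the orthonormal vectors $v_i$. In it put
$$[\gamma]=\tfrac12E_{ij}\otimes\gamma\quad(\gamma=\pm v_i\pm v_j),\qquad[\gamma]=e_i\otimes\gamma\quad(\gamma=\pm v_i).$$

The first group of relations is immediate. In each remaining relation all monomials have the same Clifford factor, because $\gamma_k\gamma_{k+1}$ is independent of $k$ and $\gamma_1\gamma_0\gamma_1=|\gamma_1|^2\gamma_2$.

The second group thus reduces to the three-term relation for the $E_{ij}$, or to $F_i+F_j=0$. The third reduces to $F_i^2=0$ if $\gamma_1$ is short, and to $\{F_i,F_j\}=-2F_i^2=0$ if $\gamma_1$ is long.

Finally, $\vartheta_i=\theta_i^B\otimes v_i$, so $\vartheta_i^2=-(\theta_i^B)^2\otimes1$. Hence all elementary symmetric polynomials in the $(\theta_i^B)^2$ vanish. These generate $J_n$. ∎

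## 6. Proof of Proposition D

**Part 1.** Let $G=W(E_n)$, and let $\nu$ have nontrivial class. It suffices to show that a submodule of $Y^\nu$ of dimension at most $n$ has dimension at most $1$.

The irreducible representations of dimension at most $n$ are $1$, $\det$, $V$ and $V\otimes\det$ [GP, Appendix C]. The module $Y^\nu$ is induced from the character $Y_s^\nu$ of the centraliser $C_G(s)$, and $s$ acts on it by $-1$. By Frobenius reciprocity, $1$ does not occur and $\det$ occurs at most once.

The $(-1)$-eigenspace of $s$ in $V\otimes\det$ is the reflecting hyperplane. The subgroup $W(A_5)$, $W(D_6)$ or $W(E_7)$ of $C_G(s)$ acts irreducibly on it. So $V\otimes\det$ does not occur.

If $V$ occurs, then $\kappa(-,s)=1$ on $C_G(s)$. Rescale $u_s$ so that $u_s^2=1$. The elements $u'_{gsg^{-1}}=u_gu_su_g^{-1}$ are then well-defined involutions, and $u'_ru'_{r'}u'_r=u'_{rr'r}$ for all reflections $r,r'$. So those attached to simple reflections satisfy the Coxeter relations. This splits $\nu$, a contradiction.

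**Part 2.** Two extensions are equivalent if an isomorphism of doubles intertwines their maps $\widetilde f$. In the nontrivial fibre, $(a,M,d)=(-1,1,1)$, and every $\partial_s$ kills $\Omega=\sum_kx_k^2$ in the free algebra. For $\tau\in\mathbb C$ put
$$R_\tau=\operatorname{span}\{x_ix_j+x_jx_i-\tau\Omega:\ i<j\},\qquad P_\tau=T(V^\nu)/(R_\tau).$$
The space $R_\tau$ is $G$-stable and is killed by all $\partial_s$. So the construction of §4 works with $P_\tau$ in place of $P$.

The quadratic dual of $P_\tau$ is the commutative algebra
$$\mathbb C[\xi_1,\dots,\xi_n]\big/\big(\xi_k^2+\tau\,\varepsilon_2(\xi_1,\dots,\xi_n):\ 1\le k\le n\big).$$
A nonzero common zero of these quadrics can be rescaled to have all $\xi_k=\pm1$. It then satisfies $1+\tau\varepsilon_2(\xi)=0$, which is possible for only finitely many $\tau$.

For all other $\tau$ the dual is a complete intersection of quadrics. It is therefore Koszul, with Hilbert series $(1+t)^n$ [PP, Chapter 2]. Hence $P_\tau$ has Hilbert series $(1-t)^{-n}$, and we obtain a nondegenerate extension.

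The ideal $J_n$ has no linear elements, so $\theta$ is injective on $V^\nu$. An equivalence between the extensions for $\tau$ and $\tau'$ must therefore fix every $x_i$. It gives $R_\tau=R_{\tau'}$, and so $\tau=\tau'$. ∎
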